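# A short proof of the consistency of M-estimators in triangular arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher, Segers and Staud proved strong consistency of M-estimators for rowwise independent triangular arrays, with an upper semicontinuous criterion that may equal $-\infty$. We prove their theorem at full strength from two short lemmas. The proof quotes no law of large numbers, and it uses weak convergence only through its definition. Their weak consistency theorem follows in a few more lines, and two of their hypotheses turn out to be unnecessary.

## 1. The theorem

Let $(Z_{ni}:n\ge1,\ 1\le i\le n)$ be random elements of a metric space $\mathcal Z$, defined on one probability space, with laws $P_{ni}$. Write $Qf=\int f\,dQ$ and
$$
P_n=\frac1n\sum_{i=1}^nP_{ni},\qquad \mathbb P_nf=\frac1n\sum_{i=1}^nf(Z_{ni}).
$$
Let $H$ be a metric space and let $m:H\times\mathcal Z\to[-\infty,\infty)$. Both metrics are denoted by $d$. Put $m_\eta=m(\eta,\cdot)$, $m_B=\sup_{\eta\in B}m_\eta$ and $M_n(\eta)=\mathbb P_nm_\eta$.

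An array $(X_{ni})$ is **$L^2$-dominated** if there is a random variable $W\ge0$ with $\mathbb EW^2<\infty$ such that
$$
\Pr(|X_{ni}|>t)\le\Pr(W>t)\qquad\text{for all }t\ge0\text{ and all }n,i.
$$
This condition and uniform integrability are only required for rows $n\ge n_0$, where $n_0$ may depend on the array. We discard finitely many rows without comment.

The following are Assumptions 1–4 of [BSS].

- **(A1)** $\mathcal Z$ is separable, the variables within each row are independent, and $P_n$ converges weakly to a probability measure $P$.
- **(A2)** $H$ is compact, $m$ is upper semicontinuous, and $M(\eta)=Pm_\eta$ exists in $[-\infty,\infty]$ for every $\eta$.
- **(A3)** There is $\eta_0\in H$ such that $M(\eta_0)$ is finite and $M(\eta)<M(\eta_0)$ for all $\eta\ne\eta_0$. The function $m_{\eta_0}$ is continuous at $P$-almost every point.
- **(A4)** The array $m_{\eta_0}(Z_{ni})$ is $L^2$-dominated. Every $\eta\ne\eta_0$ is the centre of a closed ball $B$ of positive radius such that $Pm_B<\infty$ and the array $m_B^+(Z_{ni})$ is $L^2$-dominated.

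Nothing is assumed about the dependence between rows. Let $\hat\eta_n$ be estimators satisfying
$$
M_n(\hat\eta_n)\ge M_n(\eta_0)-R_n .
$$
The main theorem of [BSS] and its weak companion are as follows.

**Theorem 1** ([BSS, Theorem 2.1]). *Assume (A1)–(A4). If $R_n\to0$ almost surely, then $\hat\eta_n\to\eta_0$ almost surely.*

**Theorem 2** ([BSS, Theorem 2.2]). *Assume (A1)–(A4) with "$L^2$-dominated" replaced by "uniformly integrable". If $R_n\to0$ in probability, then $\hat\eta_n\to\eta_0$ in probability.*

## 2. Previous work and what is new

The only proof of Theorem 1 that I know is the one in [BSS]. It has four stages.

1. A strong law (their Lemma 6.1) is deduced from the theorem of Hu, Móricz and Taylor [HMT], the continuous mapping theorem, and convergence of moments.
2. A countable convergence-determining class is constructed, giving Varadarajan's theorem for arrays: almost surely, $\mathbb P_n\to P$ weakly (Corollary 6.2 and Lemma 6.3).
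3. A portmanteau theorem for unbounded semicontinuous functions is proved and applied to the suprema $m_B$ (Lemmas 6.4 and 6.5).
4. An argmax theorem, adapted from [LLV], is proved by shrinking balls and Wald's covering argument [W] (Theorem 5.1 and Lemma 6.10).

The case of [HMT] used in stage 1 is the array form of the Hsu–Robbins theorem [HR]. Its classical elementary proof uses truncation at a level growing with $n$ and fourth moments, following Erdős [Er]. The shortest earlier proof I know is that of Holroyd, Peres and Steif [HPS, Theorem 5], after Chow and Teicher. It is written for i.i.d. variables and uses a stopping time, the strong Markov property and Kolmogorov's maximal inequality.

What is new here is the proof, which makes two simplifications.

- **The strong law comes from expanding a square** (Lemma 1). This needs no truncation, fourth moments, maximal inequality or stopping time. I have not found this argument in the literature.
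- **One explicit majorant replaces stages 2 and 3, the rest of stage 1, and the shrinking-ball lemma** (Lemma 2). It bounds $m_\theta-m_{\eta_0}$ for all $\theta$ in a ball and has negative asymptotic mean. It is also bounded below, which is what Lemma 1 requires.

Apart from elementary inequalities, the only results used are monotone convergence, bounded convergence and the first Borel–Cantelli lemma.

Several ideas are borrowed. The final covering is Wald's, and subtracting a reference function from the criterion is standard [Hu]. Exploiting a one-sided bound in a strong law is in the spirit of Etemadi [Et]. The majorant uses the Pasch–Hausdorff Lipschitz envelope. Hess [He] and Feinberg, Kasyanov and Royset [FKR] apply that envelope in the parameter, whereas we apply it in the observation.

## 3. The proof

### 3.1. A strong law

**Lemma 1.** *Let $(\xi_{ni})$ be rowwise independent, centred and $L^2$-dominated, with $\xi_{ni}\ge-c$ for a constant $c\ge0$. Then $S_n=n^{-1}\sum_i\xi_{ni}\to0$ almost surely.*

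*Proof.* Put
$$
U_n=\frac1{n^2}\sum_{i<j}\xi_{ni}\xi_{nj},\qquad T_n=\frac1n\max_i|\xi_{ni}|.
$$
Since $|\xi_{ni}|\le\xi_{ni}+2c$,
$$
S_n^2=2U_n+\frac1{n^2}\sum_i\xi_{ni}^2\le 2U_n+T_n(S_n+2c).
$$
Using $2T_nS_n\le T_n^2+S_n^2$, we get
$$
S_n^2\le4U_n+T_n^2+4cT_n. \tag{1}
$$

Let $W$ dominate the array. The products $\xi_{ni}\xi_{nj}$, $i<j$, are square integrable by independence. They are orthogonal, because in two distinct pairs some index occurs exactly once. Hence $\mathbb EU_n^2\le(\mathbb EW^2)^2/n^2$, and so $\sum_n\Pr(|U_n|>\varepsilon)<\infty$ for every $\varepsilon>0$. Also
$$
\sum_n\Pr(T_n>\varepsilon)\le\sum_nn\Pr(W>\varepsilon n)=\mathbb E\sum_{n<W/\varepsilon}n\le\frac{\mathbb EW^2}{\varepsilon^2}<\infty .
$$
By Borel–Cantelli, $U_n\to0$ and $T_n\to0$ almost surely. Now apply (1). ∎

### 3.2. A local majorant

Let $g_\theta=m_\theta-m_{\eta_0}$ where $m_{\eta_0}$ is finite, and $g_\theta=-\infty$ elsewhere. For each $\eta\ne\eta_0$, the hypotheses give three facts.

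- **(a)** $Pg_\eta\in[-\infty,0)$.
- **(b)** For $P$-almost every $z$, the map $(\theta,y)\mapsto g_\theta(y)$ is upper semicontinuous at $(\eta,z)$.
- **(c)** There are a ball $B$ centred at $\eta$ and a Borel function $G:\mathcal Z\to[0,\infty]$ such that $g_\theta\le G$ for all $\theta\in B$, and the array $G(Z_{ni})$ is $L^2$-dominated (for Theorem 2, uniformly integrable).

Indeed, $Pg_\eta=M(\eta)-M(\eta_0)$, and (b) holds at every $z$ where $m_{\eta_0}$ is finite and continuous. For (c), take $G=m_B^+ +|m_{\eta_0}|$ with $B$ from (A4).

Two routine checks justify this choice of $G$. First, both integrability properties pass to sums. For domination, this is because $\min\{1,\Pr(2W>t)+\Pr(2W'>t)\}$ is the tail of a square-integrable variable if $W$ and $W'$ are square integrable. Second, $m_B$ is Borel because $\{m_B\ge t\}$ is closed: if $z_j\to z$ and $m(\theta_j,z_j)>t-1/j$ with $\theta_j\in B$, then $m(\theta,z)\ge t$ at a cluster point $\theta\in B$.

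**Lemma 2.** *For each $\eta\ne\eta_0$ there are an open ball $V$ centred at $\eta$, a constant $K>0$ and a Borel function $f$ such that*
$$
g_\theta\le f\quad(\theta\in V),\qquad -K\le f\le\max(K,G),\qquad \limsup_nP_nf<0 .
$$

*Proof.* Let $g_\theta^K=\max(-K,\min(g_\theta,K))$ and $r(K)=\limsup_nP_n(G-K)^+$. As $K\to\infty$, monotone convergence for the positive and negative parts gives $Pg_\eta^K\to Pg_\eta$. Also $r(K)\to0$, since $G(Z_{ni})$ is uniformly integrable under either form of (c). By (a), we can fix $K$ with
$$
Pg_\eta^K+r(K)<0 .
$$

Let $V_k$ be the open ball of radius $1/k$ centred at $\eta$, and define
$$
h_k(z)=\sup\bigl\{g_\theta^K(y)-k\,d(y,z):\ \theta\in V_k,\ y\in\mathcal Z\bigr\}.
$$
Taking $y=z$ shows that $-K\le g_\theta^K\le h_k\le K$ for $\theta\in V_k$. As a supremum of $k$-Lipschitz functions, $h_k$ is $k$-Lipschitz.

Points $y$ with $d(y,z)>2K/k$ give values below $-K$, so they do not affect the supremum. Therefore
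$$
g_\eta^K(z)\le h_k(z)\le\sup\bigl\{g_\theta^K(y):\ d(\theta,\eta)<1/k,\ d(y,z)\le2K/k\bigr\}.
$$
By (b), $h_k\to g_\eta^K$ $P$-almost everywhere. By bounded convergence, we can fix $k$ with $V_k\subseteq B$ and $Ph_k+r(K)<0$. Set
$$
V=V_k,\qquad f=h_k+(G-K)^+ .
$$
Then $-K\le f\le\max(K,G)$, and $g_\theta\le g_\theta^K+(g_\theta-K)^+\le f$ for $\theta\in V$. Since $h_k$ is bounded and continuous, $P_nh_k\to Ph_k$. Thus $\limsup_nP_nf=Ph_k+r(K)<0$. ∎

### 3.3. Proof of Theorem 1

Fix $\varepsilon>0$. We may assume that the compact set $\{\eta:d(\eta,\eta_0)\ge\varepsilon\}$ is nonempty. Cover it by finitely many balls from Lemma 2, with majorants $f_1,\dots,f_J$. Choose $\gamma>0$ such that $P_nf_j\le-\gamma$ for all $j$ and all large $n$, and put
$$
D_n=\max_{j\le J}|\mathbb P_nf_j-P_nf_j| .
$$
For large $n$, all $m_{\eta_0}(Z_{ni})$ are almost surely finite by (A4). If $\hat\eta_n$ lies in the $j$th ball, then
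$$
-R_n\le M_n(\hat\eta_n)-M_n(\eta_0)=\mathbb P_ng_{\hat\eta_n}\le\mathbb P_nf_j\le-\gamma+D_n .
$$
So for all large $n$, almost surely,
$$
d(\hat\eta_n,\eta_0)\ge\varepsilon\quad\Longrightarrow\quad R_n+D_n\ge\gamma. \tag{2}
$$

Let $f$ be one of the $f_j$, with its $K$ and $G$, and let $W$ dominate $G(Z_{ni})$. With $c=2K+\mathbb EW$, the centred variables $\xi_{ni}=f(Z_{ni})-\mathbb Ef(Z_{ni})$ satisfy
$$
-c\le\xi_{ni}\le c+G(Z_{ni}).
$$
They are rowwise independent and dominated by $c+W$, so Lemma 1 applies. Hence $D_n\to0$ almost surely. By (2), almost surely $d(\hat\eta_n,\eta_0)<\varepsilon$ for all large $n$. Taking $\varepsilon=1,\frac12,\frac13,\dots$ completes the proof. ∎

### 3.4. Proof of Theorem 2

Implication (2) holds as before, so it suffices to show that $D_n\to0$ in probability. Let $f$ be one of the $f_j$ and let $L\ge K$. In the decomposition $f=\min(f,L)+(f-L)^+$, the first term lies in $[-L,L]$ and the second is at most $(G-L)^+$. Using the variance of the first term and the mean of the second,
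$$
\mathbb E|\mathbb P_nf-P_nf|\le\frac L{\sqrt n}+2P_n(G-L)^+ .
$$
Let $n\to\infty$ and then $L\to\infty$. ∎

## 4. By-products

**Fewer hypotheses.** The proof never used the separability of $\mathcal Z$ or the condition $Pm_B<\infty$. Both can be deleted from both theorems.

More generally, suppose that $H$ is compact, the array is rowwise independent, and $P_n\to P$ weakly. Let $(g_\theta)$ be any family of Borel functions into $[-\infty,\infty)$ satisfying (a)–(c) at every $\eta\ne\eta_0$. The same proof gives both theorems for estimators with $\mathbb P_ng_{\hat\eta_n}\ge-R_n$. So semicontinuity is needed only outside a null set that may depend on $\eta$, and only the upper tail of the contrast $g_\theta$ has to be controlled.

**The Hsu–Robbins theorem.** Let $(X_{ni})$ be any rowwise independent $L^2$-dominated array. Lemma 1 applies to $X_{ni}^+-\mathbb EX_{ni}^+$ and to $X_{ni}^--\mathbb EX_{ni}^-$, with $c=\mathbb EW$. Since the tail bounds for $U_n$ and $T_n$ are summable, (1) gives
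$$
\sum_n\Pr\Bigl(\Bigl|\frac1n\sum_{i=1}^n(X_{ni}-\mathbb EX_{ni})\Bigr|>\varepsilon\Bigr)<\infty\qquad(\varepsilon>0).
$$
Thus Section 3.1 also proves the Hsu–Robbins theorem and the case of [HMT] that [BSS] quote.
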